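\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\uep}{u_{\ep}}
\newcommand{\rep}{r_{\ep}}
\newcommand{\roep}{\rho_{\ep}}
\newcommand{\tetep}{\theta_{\ep}}
\newcommand{\aep}{a_{\ep}}
\newcommand{\tep}{\tau_{\ep}}
\newcommand{\Eep}{\mathcal{E}_{\ep}}
\newcommand{\au}[1]{|A^{1/2}#1|}
\newcommand{\prf}{\noindent{\sc Proof.}\ }
\newcommand{\qed}{{\penalty 10000\mbox{$\quad\Box$}}\medskip}
\newcommand{\step}[1]{\subparagraph{\textmd{\textsl{#1}}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{The exact global-in-time error in the parabolic limit of mildly degenerate Kirchhoff equations with weak dissipation}
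\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We compare the solution of the mildly degenerate Kirchhoff equation
$$\ep\uep''(t)+(1+t)^{-p}\uep'(t)+\au{\uep(t)}^{2\gamma}A\uep(t)=0$$
with the solution $u$ of its parabolic limit. For global solutions we determine $\sup_{t\geq 0}\au{(\uep-u)(t)}$ up to multiplicative constants. This is done for all $p\geq 0$, all $\gamma>0$, all nonnegative operators, and each initial datum in $D(A^{3/4})\times D(A^{1/4})$. When $p\leq 1$ and $\ep$ is small, we prove that all these data generate global solutions. When $p>1$ the upper bound holds as long as the solution exists.

For regular data the optimal rate $\ep$ survives beyond the parabolic regime $p\leq 1$. It holds for all operators exactly when $(2\gamma+1)p\leq 2\gamma+3$, and for coercive operators exactly when $(2\gamma-1)p\leq 2\gamma+1$. In the norm of the base space, it holds for all operators exactly when $p\leq 1$.

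\vspace{0.5cm}
\noindent{\bf Mathematics Subject Classification:} 35B25, 35L70, 35B40.
\end{abstract}

\section{Introduction}

Throughout the paper $H$ is a real Hilbert space, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A\neq 0$ is a nonnegative self-adjoint operator in $H$. Given $p\geq 0$, $\gamma>0$ and a small $\ep>0$, we study the problem
\begin{equation}\label{hyp}
\ep\uep''+(1+t)^{-p}\uep'+\au{\uep}^{2\gamma}A\uep=0,\qquad \uep(0)=u_0,\quad \uep'(0)=u_1 .
\end{equation}
This is an abstract model for a damped string or membrane with no tension at rest. We always assume that the problem is \emph{mildly degenerate}, that is
\begin{equation}\label{mdg}
A^{1/2}u_0\neq 0 .
\end{equation}
The dissipation is called \emph{constant} if $p=0$ and \emph{weak} if $p>0$. The operator is \emph{coercive} if $0$ is not in its spectrum.

The singular perturbation problem asks how close $\uep$ is to the solution of
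\begin{equation}\label{par}
u'+(1+t)^{p}\au{u}^{2\gamma}Au=0,\qquad u(0)=u_0 .
\end{equation}
The initial velocities of the two solutions differ by
$$w_0:=u_1+\au{u_0}^{2\gamma}Au_0 .$$
As in J.~L.~Lions \cite{lions}, the resulting initial layer is described by the solution $\tetep$ of
$$\ep\tetep''+(1+t)^{-p}\tetep'=0,\qquad \tetep(0)=0,\quad\tetep'(0)=w_0,$$
and the remainders are $\roep:=\uep-u$ and $\rep:=\roep-\tetep$. We are interested in \emph{global error estimates}, that is, bounds on the remainders which are uniform in time.

We first review what is known, referring to the survey \cite{survey} for a fuller account. Linear equations were studied by R.~Chill and A.~Haraux \cite{ch} and by M.~Ghisi and M.~Gobbino \cite{gg-lin}; the latter relate the convergence rate to the regularity of the data. For (\ref{hyp}) with small $\ep$ and data in $D(A)\times D(A^{1/2})$, global existence goes back to K.~Nishihara and Y.~Yamada \cite{ny} when $p=0$ and $\gamma\geq 1$. Global error estimates for $p=0$ are in \cite{gg-err}. Existence for $p\leq 1$ was obtained in \cite{gg-wd}, with a further restriction on $p$ for noncoercive operators. Our starting point is the following result of M.~Ghisi.

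\begin{thmbibl}[\cite{ghisi}]\label{thA}
Let $0\leq p\leq 1$ and $\gamma\geq 1$, and let $(u_0,u_1)\in D(A)\times D(A^{1/2})$ satisfy (\ref{mdg}). For small $\ep$, problem (\ref{hyp}) has a unique global solution. If $u_0\in D(A^{3/2})$, then
\begin{equation}\label{old}
|\roep(t)|^2+\au{\roep(t)}^2+\int_0^t\frac{|\rep'(s)|^2}{(1+s)^p\au{u(s)}^{2\gamma}}\,ds\leq C\ep\qquad\forall t\geq 0 .
\end{equation}
The right-hand side can be replaced by $C\ep^2$ if either $A$ is coercive or $p\leq(\gamma^2+1)/(\gamma^2+2\gamma-1)$.
\end{thmbibl}

Later, estimates which also decay in time were proved in \cite{gg-de1,gg-de2}, for $p=0$ and $\gamma\geq1$, under spectral assumptions on the data.

All these results for (\ref{hyp}) concern the \emph{parabolic regime} $p\leq 1$. For $p>1$ the energy of a nontrivial global solution has a positive limit, while $\au{u(t)}\to0$. This rules out estimates on the error which decay in time (see \cite[Section~4]{survey}), and we are not aware of any global convergence rate in this range.

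In this paper we replace the upper bound on $\au{\roep}$ by a two-sided estimate, valid for each datum and for the whole range $p\geq 0$, $\gamma>0$. The error turns out to be comparable to the sum of two explicit quantities. One is produced at small times, and measures the regularity of the data. The other is produced at large times, and measures the decay of $u$. In particular the rate $\ep$ persists for some values $p>1$, and we find exactly which ones. We work with data in $D(A^{3/4})\times D(A^{1/4})$, the space of the classical local theory \cite{ag,ap}, and so we also need an existence theorem in this space.

The proofs combine three arguments.
\begin{itemize}
\item We estimate each Fourier component of $\uep$ separately. The distinction between overdamped and oscillating components is familiar from the linear theory (see J.~Wirth \cite{wirth}).
\item M.~Gobbino \cite{gobbino} observed that $u$ is a time reparametrization of $e^{-tA}u_0$. We compare $\uep$ with a second reparametrization, generated by $\uep$ itself, and we show that the change of reparametrization costs only a constant factor.
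\item The lower bounds come from testing the equation for $\roep$ at suitable time scales, and from equipartition of energy.
\end{itemize}

The results are stated in Section~\ref{stat} and proved in Section~\ref{proofs}.

\section{Statements}\label{stat}

By a \emph{solution} of (\ref{hyp}) on an interval $J$ we mean a function
$$\uep\in C^0(J;D(A^{3/4}))\cap C^1(J;D(A^{1/4}))$$
which satisfies the equation when tested with elements of $D(A)$. We write $\Pi_{\leq\Lambda}$, $\Pi_{>\Lambda}$, $\Pi_{(\Lambda,2\Lambda]}$, and so on, for the spectral projections of $A$. The vector $\Pi_{\leq\Lambda}w_0$ is well defined even if $u_0\notin D(A)$.

We call the data \emph{band-limited} if they lie in the range of some $\Pi_{\leq\Lambda}$. For such data (\ref{hyp}) is an ordinary differential equation with locally Lipschitz nonlinearity and nonincreasing energy, so it has a unique global solution for every $p$ and $\ep$.

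The letters $c$ and $C$ denote positive constants which may depend on $A$, $p$, $\gamma$ and the data, but not on $\ep$ and $t$. We write $X\asymp Y$ for $cY\leq X\leq CY$.

\begin{thm}[Existence and decay]\label{th:ex}
Let $p\geq 0$ and $\gamma>0$, and let $(u_0,u_1)\in D(A^{3/4})\times D(A^{1/4})$ satisfy (\ref{mdg}). There exists $\delta\in(0,1)$ such that, for every small enough $\ep$, problem (\ref{hyp}) has a unique solution on
$$I_\ep:=\{t\geq 0:\ \ep(1+t)^{p-1}\leq\delta\}.$$
In particular the solution is global if $p\leq 1$. For $t\in I_\ep$ we have $A^{1/2}\uep(t)\neq0$ and
\begin{equation}\label{decay}
|\uep(t)|^2+(1+t)^{(p+1)/(\gamma+1)}\au{\uep(t)}^2+\int_0^t(1+s)|\uep'(s)|^2\,ds\leq C .
\end{equation}
\end{thm}

The two quantities which govern the error are
\begin{align*}
\omega_0(\ep)&:=\ep\au{\Pi_{\leq1/\ep}w_0}+\sqrt{\ep}\,|\Pi_{>1/\ep}u_1|+\ep\sup_{0<\Lambda\leq1/\ep}\Lambda\au{\Pi_{>\Lambda}u_0},\\
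\omega_\infty(\ep)&:=\sup_{t\geq0}\ \min\{1,\ep(1+t)^{p-1}\}\,\au{u(t)} .
\end{align*}
Neither of them involves $\uep$. For small $\ep$ we have $\omega_0(\ep)\geq c\ep$. If $p\leq1$, then $\omega_\infty(\ep)=\ep\au{u_0}$. Our main result is the following.

\begin{thm}[Exact order of the global error]\label{th:main}
Under the assumptions of Theorem~\ref{th:ex}, let $\uep$ be a solution on any interval $J_\ep\supseteq I_\ep$, and let
$$\Eep:=\sup_{t\in J_\ep}\au{\roep(t)} .$$
For every small enough $\ep$ the following hold, with constants independent of $J_\ep$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item In all cases $c\,\omega_0(\ep)\leq\Eep\leq C\left(\omega_0(\ep)+\omega_\infty(\ep)\right)$.
\item If $J_\ep=[0,+\infty)$, or if $\au{u(t)}\asymp(1+t)^{-\beta}$ for some $\beta>0$, then
\begin{equation}\label{exact}
\Eep\asymp\omega_0(\ep)+\omega_\infty(\ep).
\end{equation}
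\end{enumerate}
\end{thm}

\begin{cor}[Sharp rates]\label{cor}
In the setting of Theorem~\ref{th:main} the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item The three conditions
\begin{equation}\label{crit}
\sup_{\Lambda>0}\Lambda\au{\Pi_{>\Lambda}u_0}<\infty,\quad w_0\in D(A^{1/2}),\quad\sup_{t\geq0}\,(1+t)^{p-1}\au{u(t)}<\infty
\end{equation}
together imply $\Eep=O(\ep)$. For global solutions they are also necessary.
\item If $p>1$ and $(u_0,u_1)\in D(A^{3/2})\times D(A^{1/2})$, then
$$\Eep\leq C\ep^{\vartheta},\qquad\vartheta:=\min\left\{1,\frac{p+1}{(2\gamma+2)(p-1)}\right\}.$$
Whenever $0$ is an accumulation point of the spectrum of $A$, there are band-limited data whose global solutions satisfy this bound for no larger exponent.
\item If $p>1$, $(u_0,u_1)\in D(A^{3/2})\times D(A^{1/2})$ and $A$ is coercive, then
$$\Eep\asymp\ep^{\vartheta_c},\qquad\vartheta_c:=\min\left\{1,\frac{p+1}{2\gamma(p-1)}\right\}.$$
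\end{enumerate}
\end{cor}

\begin{rmk}\em
We have $\vartheta=1$ if and only if $(2\gamma+1)p\leq2\gamma+3$, and $\vartheta_c=1$ if and only if $(2\gamma-1)p\leq2\gamma+1$. For $\gamma=1$ the two thresholds are $p=5/3$ and $p=3$. If $A$ is coercive and $\gamma\leq1/2$, the rate is $\ep$ for every $p$.
\end{rmk}

\begin{rmk}\em
If $u_1\in D(A^{1/2})$, the first two conditions in (\ref{crit}) amount to $u_0\in D(A^{3/2})$, the space found in the linear theory \cite{gg-lin}. If $u_1$ cancels the rough part of $\au{u_0}^{2\gamma}Au_0$, then $u_0$ may lie in a slightly larger space of Besov type. For $p\leq1$, all the data of Theorem~\ref{th:ex} give $\Eep=O(\ep^{1/4})$.
\end{rmk}

\begin{rmk}\em
For $p>1$ we do not prove that the solution extends to all times for general data. This question is close to the global existence problem for the undamped equation, and we leave it open. The upper bound in Theorem~\ref{th:main}, and statements (2) and (3) of Corollary~\ref{cor}, do not depend on the answer.
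\end{rmk}

To complete the comparison with Theorem~\ref{thA} we consider the other terms in (\ref{old}). For the full estimate, with a general operator, the threshold is $p=1$.

\begin{thm}[The remaining norms]\label{th:H}
Let $\gamma>0$, and consider data satisfying (\ref{mdg}).
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $p\leq1$ and $(u_0,u_1)\in D(A^{3/2})\times D(A^{1/2})$, then for small $\ep$
$$|\roep(t)|^2+\au{\roep(t)}^2+\int_0^t(1+s)|\rep'(s)|^2\,ds\leq C\ep^2\qquad\forall t\geq0 .$$
In particular (\ref{old}) holds with right-hand side $C\ep^2$.
\item If $p>1$ and $A$ is not coercive, there are band-limited data such that $\sup_{t\geq0}|\roep(t)|=+\infty$ for every $\ep>0$.
\end{enumerate}
\end{thm}

\section{Proofs}\label{proofs}

Sections~\ref{sec:lemmata} and~\ref{sec:par} contain general lemmata and the properties of $u$. The results are then proved in the order in which they were stated. We use the notation
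\begin{gather*}
\ell(t):=\ep(1+t)^p,\qquad\eta(t):=\ep(1+t)^{p-1},\\
\varphi:=\au{u},\qquad a:=(1+t)^p\varphi^{2\gamma},\qquad\tau(t):=\int_0^ta(s)\,ds,\\
\sigma:=\au{\uep}^2,\qquad\aep:=(1+t)^p\sigma^\gamma,\qquad\tep(t):=\int_0^t\aep(s)\,ds .
\end{gather*}
The two equations become
$$\ell\uep''+\uep'+\aep A\uep=0,\qquad u'+aAu=0 .$$
For every solution, $\sigma$ is of class $C^1$ and $\uep''$ is continuous with values in the dual of $D(A^{1/4})$. This justifies the energy identity
\begin{equation}\label{energy}
\mathcal H:=\ep|\uep'|^2+\frac{\sigma^{\gamma+1}}{\gamma+1},\qquad\mathcal H'=-\frac{2\ep}{\ell}|\uep'|^2 .
\end{equation}

By the spectral theorem we may assume that $H=L^2(\Omega,\mu)$, and that $A$ is the multiplication by a function $\lambda\geq0$. The values of $\uep(t)$ at the points of $\Omega$ are called its \emph{components}. Almost every component solves $\ell y''+y'+\lambda\aep y=0$.

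\subsection{Basic lemmata}\label{sec:lemmata}

The first lemma controls a single component, uniformly in the frequency.

\begin{lemma}\label{lem:mode}
Let $\lambda\geq0$, and let $b\in C^1([0,S])$ be a positive function such that
\begin{equation}\label{slow}
\ell'+\ell\,|b'|/b\leq1/12\qquad\mbox{on }[0,S].
\end{equation}
Let $y$ solve $\ell y''+y'+\lambda by=f$, with $f$ continuous. Set $\kappa:=1/16$ and
$$x:=\lambda\ell b,\qquad N:=\left(y^2+\frac{(\ell y')^2}{1+x}\right)^{1/2},\qquad\Gamma(t):=\int_0^t\min\{\lambda b,1/\ell\}\,ds .$$
Then, with an absolute constant $C$, for $0\leq t_0\leq t\leq S$ we have
\begin{equation}\label{mode}
N(t)\leq Ce^{-\kappa(\Gamma(t)-\Gamma(t_0))}N(t_0)+C\int_{t_0}^te^{-\kappa(\Gamma(t)-\Gamma(s))}|f(s)|\,ds .
\end{equation}
If $f=0$, we also have $\int_0^S\lambda by^2\,dt\leq C(1+x(0))N(0)^2$.
\end{lemma}

\prf Let $z:=\ell y'$, so that $\ell z'=-(1-\ell')z-xy+\ell f$, and let
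$$V:=(1-\ell'+2x)y^2+2yz+2z^2,\qquad\tilde V:=V/(1+x).$$
Since $0\leq\ell'\leq1/12$, we have $N^2/4\leq\tilde V\leq3N^2$. By (\ref{slow}) we have $\ell|x'|\leq x/12$, and hence
\begin{align}
\ell V'&=-(2x-2\ell x'+\ell\ell'')y^2-(2-4\ell')z^2+\ell f(2y+4z)\nonumber\\
&\leq-xy^2-z^2+4\ell|\ell''|V+\ell f(2y+4z).\label{Vder}
\end{align}
Now $xy^2+z^2\geq xN^2$ and $x/(1+x)\geq\min\{1,x\}/2=\ell\Gamma'/2$. Therefore
$$\tilde V'\leq\left(-\tfrac18\Gamma'+4|\ell''|\right)\tilde V+C|f|\tilde V^{1/2}.$$
As $\ell'$ is monotone, $\int_0^S|\ell''|\,dt\leq1/12$, and (\ref{mode}) follows from Gronwall's lemma. If $f=0$, then (\ref{Vder}) gives $V'+\lambda by^2\leq4|\ell''|V$, which implies the last claim.\qed

\begin{lemma}\label{lem:dyadic}
Let $R\geq1$ and $k>0$. Assume that $\au{u_0}\leq B$, and that $\Lambda\au{\Pi_{>\Lambda}u_0}\leq B$ for $1\leq\Lambda\leq R$. Then, with $C_k$ depending only on $k$,
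$$\left|(sA^2+\sqrt s\,A)e^{-ksA}A^{1/2}\Pi_{\leq R}u_0\right|\leq C_kB\qquad\forall s\in(0,1].$$
\end{lemma}

\prf The frequencies $\lambda\leq1$ contribute at most $2B$. For $1\leq2^j<R$, the frequencies in $(2^j,2^{j+1}]$ contribute at most $4B(2^js+\sqrt{2^js})e^{-k2^js}$. The sum over $j$ is at most $C_kB$, uniformly in $s$.\qed

The last lemma shows that for $p>1$ the residual energy cannot be purely kinetic, even if $A$ is not coercive.

\begin{lemma}\label{lem:equi}
Let $p>1$, let $A$ be injective, and let $\uep$ be a global solution. Then
$$\lim_{t\to+\infty}\mathcal H(t)\leq17\limsup_{t\to+\infty}\sigma(t)^{\gamma+1}.$$
\end{lemma}

\prf Let $h$ be the left-hand side, which we may assume to be positive. Take $\bar\sigma>\limsup\sigma$ and set $B:=\bar\sigma^{\gamma+1}$. Fix $t_1$ such that $\int_{t_1}^\infty\ell^{-1}dt\leq1$, and such that $\sigma\leq\bar\sigma$ and $\mathcal H\leq2h$ for $t\geq t_1$. For $\Lambda>0$ set
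$$v:=\Pi_{\leq\Lambda}\uep,\qquad w:=\Pi_{>\Lambda}\uep,\qquad S:=10\sqrt{\ep\bar\sigma/(h\Lambda)} .$$
We have $|Av|\leq\sqrt{\Lambda\bar\sigma}$. Thus on $[t_1,t_1+S]$ the equation gives
$$\sqrt\ep\,|v'(t)|\leq\sqrt\ep\,|v'(t_1)|+S\bar\sigma^\gamma\sqrt{\Lambda\bar\sigma/\ep}=\sqrt\ep\,|v'(t_1)|+10B/\sqrt h .$$
The function $\psi:=\ep\langle w,w'\rangle$ satisfies $|\psi|\leq\sqrt{2h\ep\bar\sigma/\Lambda}\leq hS/6$ and
$$\ep|w'|^2=\psi'+\psi/\ell+\sigma^\gamma\au{w}^2 .$$
So the mean of $\ep|w'|^2$ over $[t_1,t_1+S]$ is at most $h/2+B$. On the other hand $\ep|v'|^2+\ep|w'|^2\geq h-B$. Since $A$ is injective, $v'(t_1)\to0$ as $\Lambda\to0^+$. We obtain $h-B\leq h/2+B+100B^2/h$, whence $h\leq17B$.\qed

\subsection{The first order problem}\label{sec:par}

Set
$$U(s):=e^{-sA}u_0,\qquad\Phi(s):=\au{U(s)},\qquad P(t):=\int_0^t(1+s)^p\,ds .$$
The function $\Phi$ is positive, decreasing and log-convex, and it tends to $0$. As in \cite{gobbino}, the solution of (\ref{par}) is given by
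\begin{equation}\label{rep}
u(t)=U(\tau(t)),\qquad\int_0^{\tau(t)}\Phi(s)^{-2\gamma}\,ds=P(t).
\end{equation}

\begin{prop}[Properties of the limit solution]\label{prop:par}
Let $u_0\in D(A^{3/4})$ satisfy (\ref{mdg}). For $s>0$ and $t>0$ we have
\begin{gather}
|A^{3/2}U(s)|\,\Phi(s)^{2\gamma-1}\int_0^s\Phi(r)^{-2\gamma}\,dr\leq2^{\gamma-1}/\gamma,\label{P1}\\
ta\,|A^{3/2}u|\leq C\varphi,\qquad ta\leq C\tau,\label{P2}\\
c(1+t)^{-(p+1)/(2\gamma)}\leq\varphi\leq C(1+t)^{-(p+1)/(2\gamma+2)}.\label{P3}
\end{gather}
Moreover $|a'|\leq Ct^{-1/2}$ on $(0,1]$. If $A$ is coercive, then $\varphi\asymp(1+t)^{-(p+1)/(2\gamma)}$. If $u_0\in D(A)$, then
\begin{equation}\label{P4}
(1+t)a|Au|^2\leq C\varphi^2,\qquad(1+t)|a'|\leq Ca .
\end{equation}
\end{prop}

\prf Consider the probability measure $d\pi:=\Phi(s)^{-2}\lambda U(s)^2d\mu$, and let $q:=|A^{3/2}U(s)|/\Phi(s)$, so that $q^2=\int\lambda^2d\pi$. The function $\zeta\mapsto\cosh\sqrt\zeta$ is convex. For $0\leq r\leq s$, Jensen's inequality gives
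$$\frac{\Phi(s-r)^2}{\Phi(s)^2}=\int e^{2\lambda r}d\pi\geq\int\cosh(2\lambda r)\,d\pi\geq\cosh(2qr)\geq\frac{e^{2qr}}2 .$$
Raising to the power $-\gamma$ and integrating in $r$, we get (\ref{P1}).

Since $t(1+t)^p\leq(p+1)P$, the first inequality in (\ref{P2}) follows from (\ref{P1}) and (\ref{rep}). For coercive $A$ it gives $ta\leq C$, which is the improved upper bound on $\varphi$. By (\ref{rep}) we also have $P\varphi^{2\gamma}\leq\tau$. This gives the second inequality in (\ref{P2}). It also gives the upper bound in (\ref{P3}), because $s\Phi(s)^2\leq|u_0|^2$.

The quotient $|Au|^2/\varphi^2=-\Phi'(\tau)/\Phi(\tau)$ is nonincreasing. Hence
$$(\varphi^{-2\gamma})'=2\gamma(1+t)^p|Au|^2/\varphi^2\leq C(1+t)^p\qquad\mbox{for }t\geq1,$$
which gives the lower bound in (\ref{P3}). The remaining claims follow from (\ref{P2}), the identity
$$a'/a=p/(1+t)-2\gamma a|Au|^2/\varphi^2,$$
and the bounds $|Au|^2\leq C\tau^{-1/2}|A^{3/4}u_0|^2$, $|Au|^2\leq\varphi|A^{3/2}u|$ and, when $u_0\in D(A)$, $|Au|\leq|Au_0|$.\qed

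The next estimate is the nonlinear step in the upper bound. Its constant does not depend on the length of the interval.

\begin{prop}[Stability of the reparametrization]\label{prop:clock}
Assume that $\sigma>0$ and $|\sqrt\sigma-\Phi(\tep)|\leq E$ on $[0,t]$. Then
$$\au{(U(\tep(t))-u(t))}\leq C_\gamma E,$$
where $C_\gamma$ depends only on $\gamma$.
\end{prop}

\prf Let $t>0$, and define $\Xi$ on $[0,\tep(t)]$ by $\Xi(\tep)=\sqrt\sigma$. Then $|\Xi-\Phi|\leq E$, and
\begin{equation}\label{clocks}
\int_0^{\tep(t)}\Xi^{-2\gamma}\,ds=P(t)=\int_0^{\tau(t)}\Phi^{-2\gamma}\,ds .
\end{equation}
Let $s_0$ be the smaller and $s_1$ the larger of $\tau(t)$ and $\tep(t)$. The norm to be estimated is at most
$$\min\left\{\Phi(s_0),\ (s_1-s_0)|A^{3/2}U(s_0)|\right\},$$
so we may assume that $\Phi(s_0)>2E$. Then $|\Xi/\Phi-1|\leq E/\Phi(s_0)\leq1/2$ on $[0,s_0]$. To the right of $s_0$, both $\Phi$ and $\Xi$ are at most $2\Phi(s_0)$. Thus (\ref{clocks}) yields
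$$\frac{s_1-s_0}{(2\Phi(s_0))^{2\gamma}}\leq\int_0^{s_0}|\Xi^{-2\gamma}-\Phi^{-2\gamma}|\,ds\leq C_\gamma\frac E{\Phi(s_0)}\int_0^{s_0}\Phi^{-2\gamma}\,ds .$$
By (\ref{P1}) we conclude that $(s_1-s_0)|A^{3/2}U(s_0)|\leq C_\gamma E$.\qed

\subsection{Proof of Theorem \ref{th:ex}}

\subsubsection{Basic energy estimates}

From now on $x$, $N$ and $\Gamma$ are the quantities of Lemma~\ref{lem:mode} for $b=\aep$ and for the components $y$ of $\uep$. For $\alpha\in\{1/2,1\}$ we set
\begin{gather*}
g(t):=(t+\ep)^{\alpha-1}(1+t)^{-\alpha},\qquad Q:=\int_\Omega\lambda^2(1+x)^{\alpha-1}N^2\,d\mu,\\
G:=\frac{\aep Q}{g\sigma},\qquad Y:=\frac{|\uep'|^2}{g\aep\sigma}.
\end{gather*}
The value $\alpha=1$ is used only in Section~\ref{sec:H}. In that case $G$ and $Y$ are essentially two of the energies of \cite{ghisi}, and our bound for $Y$ in terms of $G$ follows that paper. The bound for $G$ is obtained differently, from the smoothing effect between the times $t/2$ and $t$.

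\begin{prop}[A priori estimates]\label{prop:apriori}
Let $(u_0,u_1)\in D(A^{(1+\alpha)/2})\times D(A^{\alpha/2})$ satisfy (\ref{mdg}). There exist $\delta_0\in(0,1)$ and $C$ with the following property. Suppose that $\eta\leq\delta_0$ on $[0,S]$, and that
$$\uep\in C^0([0,S];D(A^{(1+\alpha)/2}))\cap C^1([0,S];D(A^{\alpha/2}))$$
is a solution. Then on $[0,S]$ we have $\sigma>0$, condition (\ref{slow}) holds for $b=\aep$, and
\begin{equation}\label{apriori}
G+Y\leq C,\qquad|\aep'|\leq Cg\aep,\qquad\mathcal H\leq2\sigma^{\gamma+1}.
\end{equation}
In particular, by (\ref{energy}),
\begin{equation}\label{mono}
\sigma(t)\leq C\sigma(s)\qquad\mbox{for }s\leq t .
\end{equation}
The constants depend only on $p$, $\gamma$, an upper bound for the norms of the data, and a positive lower bound for $\sigma(0)$.
\end{prop}

\prf Let $K\geq1$. Assume for the moment that $\sigma>0$ and $G+Y\leq K$ on an interval $[0,S']$. We show that there $G+Y\leq C\sqrt K$, provided that $\delta_0$ is small in terms of $K$. In this proof $c$ and $C$ do not depend on $K$ and $\delta_0$.

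\step{First consequences.} Where $x>1$ we have
$$\lambda|yy'|\leq\frac{\lambda\sqrt{1+x}}{2\ell}N^2\leq\aep\lambda^2(1+x)^{-1/2}N^2 .$$
Where $x\leq1$ we use the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{sigmader}
\tfrac12|\sigma'|=|\langle A^{3/4}\uep,A^{1/4}\uep'\rangle|\leq2\sqrt Q\,|\uep'|+\aep Q\leq2(G+Y)g\sigma .
\end{equation}
Since $g\geq(1+t)^{-1}$, it follows that $|\aep'|\leq CKg\aep$. If $p\delta_0\leq1$, then $\ell'=p\eta\leq1$. Hence $\ell\leq t+\ep$, and so
$$\ell g\leq\eta^\alpha\leq\sqrt{\delta_0},\qquad\ell|g'|/g\leq1/2+\delta_0 .$$
For small $\delta_0$ we therefore have (\ref{slow}), and also $\ell|\uep'|^2/\aep\leq K\ell g\sigma\leq\sigma$. The latter gives $\mathcal H\leq2\sigma^{\gamma+1}$, hence (\ref{mono}), and it gives
\begin{equation}\label{Nsigma}
\int_\Omega\lambda N^2\,d\mu\leq\sigma+\ell|\uep'|^2/\aep\leq2\sigma .
\end{equation}

\step{Estimate on $Y$.} By the equation and (\ref{sigmader}),
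$$\ell(|\uep'|^2)'=-2|\uep'|^2-\aep\sigma'\leq-\tfrac32|\uep'|^2+10\aep^2Q .$$
For small $\delta_0$ we have $\ell\,|(\log(g\aep\sigma))'|\leq1$. Thus $\ell Y'\leq-Y/2+10G$, and
\begin{equation}\label{YG}
Y(t)\leq Y(0)+20\max_{[0,t]}G\leq C+20\max_{[0,t]}G .
\end{equation}

\step{Estimate on $G$ for small times.} Let $t\leq1$ and $\zeta:=\min\{\lambda\aep(t),1/\ep\}$. By (\ref{mono}) we have $\Gamma(t)\geq ct\zeta$ and $\aep(t)\leq C$. Moreover
$$\aep\lambda^2(1+x)^{\alpha-1}\leq\aep^\alpha\lambda^{1+\alpha}\zeta^{1-\alpha},\qquad\zeta^{1-\alpha}e^{-ct\zeta}\leq C(t+\ep)^{\alpha-1},$$
where the second inequality uses $\ep\zeta\leq1$. So (\ref{mode}) gives
$$\aep Q\leq Cg\int_\Omega\lambda^{1+\alpha}N(0)^2d\mu\leq Cg\left(|A^{(1+\alpha)/2}u_0|^2+\frac{\ep|A^{\alpha/2}u_1|^2}{\sigma(0)^\gamma}\right)\leq Cg .$$
Hence $G\leq C/\sigma$ for $t\leq1$. At $t=0$ this computation does not need the assumption $G+Y\leq K$.

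As long as $t\leq1$ and $\sigma\geq\sigma(0)/2$, estimates (\ref{YG}) and (\ref{sigmader}) now give $|\sigma'|\leq Ct^{-1/2}\sigma$. Therefore there is $t_*\in(0,1]$, independent of $K$ and $\ep$, such that $\sigma\geq\sigma(0)/2$ and $G\leq C$ for $t\leq t_*$.

\step{Estimate on $G$ for $t\geq t_*$.} On $[t/2,t]$ we have $g\asymp1/t$. The logarithms of $\sigma$, $\aep$ and $\ell\aep$ oscillate by at most $CK$ on this interval, and by at most $C$ on $[t/2,t/2+t/(2K)]$. Set
$$R:=\sigma(t/2)/\sigma(t),\qquad D:=\tep(t)-\tep(t/2).$$
By (\ref{mono}) we have $R\geq c$ and $D\geq ct\aep(t)$. Integrating only over the shorter interval, we also find $D\geq ct\aep(t)R^\gamma/K$. The geometric mean of the two bounds is
\begin{equation}\label{Dlow}
D\geq ct\aep(t)R^{\gamma/2}K^{-1/2}.
\end{equation}

Let $\Omega_1\subseteq\Omega$ be the set where $x\leq1$ throughout $[t/2,t]$. There $N(t)\leq Ce^{-\kappa\lambda D}N(t/2)$. With $n:=1+2/\gamma$, H\"older's inequality and (\ref{Nsigma}) give
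\begin{align*}
\int_{\Omega_1}\lambda^2N(t)^2d\mu&\leq(2\sigma(t))^{1-1/n}\left(C\int_{\Omega_1}\lambda^{n+1}e^{-2\kappa\lambda D}N(t/2)^2d\mu\right)^{1/n}\\
&\leq C\sigma(t)R^{1/n}/D\leq C\sigma(t)R^{\gamma/2}/D .
\end{align*}
By (\ref{Dlow}), the contribution of $\Omega_1$ to $G(t)$ is at most $C\sqrt K$.

Outside $\Omega_1$ we have $x\geq e^{-CK}$ throughout $[t/2,t]$, and so
$$\Gamma(t)-\Gamma(t/2)\geq e^{-CK}\int_{t/2}^t\ell^{-1}ds\geq ce^{-CK}/\delta_0 .$$
By (\ref{mode}), the contribution of this set to $G(t)$ is at most
$$e^{CK}\exp\left(-ce^{-CK}/\delta_0\right)G(t/2).$$
Since $G(t/2)\leq K$, this is less than $1$ for small $\delta_0$.

\step{Conclusion.} Together with (\ref{YG}), we have proved that $G+Y\leq C\sqrt K$ on $[0,S']$. Fix $K$ larger than both $C\sqrt K$ and the bound for $G(0)+Y(0)$, and then fix $\delta_0$. By (\ref{sigmader}), $\sigma$ cannot reach $0$ while $G+Y\leq K$. As $G+Y$ is continuous where $\sigma>0$, the estimates extend to the whole of $[0,S]$.\qed

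\subsubsection{Existence and uniqueness}

Take $\alpha=1/2$ and any $\delta\leq\delta_0$, and fix $\ep<\delta$. Let $v_n$ be the global solution with band-limited data $(\Pi_{\leq n}u_0,\Pi_{\leq n}u_1)$. For large $n$, Proposition~\ref{prop:apriori} applies to $v_n$ on compact subintervals of $I_\ep$, with constants independent of $n$. Hence the functions $\log\au{v_n}$ are locally bounded and locally Lipschitz, uniformly in $n$. Along a subsequence they converge locally uniformly.

The components of $v_n$ solve linear equations with convergent coefficients, so they converge locally in $C^1$. By (\ref{mode}), on compact time intervals they satisfy
$$(1+\lambda)y^2+(y')^2\leq M\left((1+\lambda)u_0^2+u_1^2\right),$$
with $M$ independent of $n$ and $\lambda$. By dominated convergence, $(v_n,v_n')$ converges locally uniformly in $D(A^{3/4})\times D(A^{1/4})$. The limit is a solution on $I_\ep$. The same bound shows that $(\uep,\uep')$ is continuous in $D(A)\times D(A^{1/2})$ if the data belong to that space.

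Uniqueness follows from the usual estimate in a weaker norm. Let $\tilde u$ be another solution, and set $\tilde\sigma:=\au{\tilde u}^2$, $z:=\uep-\tilde u$, $B:=(I+A)^{-1/4}$ and
$$F:=\ep|Bz'|^2+\sigma^\gamma|BA^{1/2}z|^2+|Bz|^2 .$$
On compact intervals $\sigma$ is bounded away from $0$, and $BA\uep$ and $BA\tilde u$ are bounded. Since $\sigma-\tilde\sigma=\langle BA(\uep+\tilde u),B^{-1}z\rangle$, we get $|\sigma^\gamma-\tilde\sigma^\gamma|\leq M_1\sqrt F$. The equation
$$\ep z''+(1+t)^{-p}z'+\sigma^\gamma Az=(\tilde\sigma^\gamma-\sigma^\gamma)A\tilde u$$
then gives $F'\leq M_2F$, so that $z=0$.

\subsubsection{Decay estimates}

Integrating the two estimates of Lemma~\ref{lem:mode} over $\Omega$, we find $|\uep|\leq C$ and $\int_{I_\ep}\aep\sigma\,dt\leq C$. By (\ref{mono}), the latter implies $P\sigma^{\gamma+1}\leq C$. Finally $|\uep'|^2\leq Cg\aep\sigma$, where $g\leq t^{-1/2}$ for $t\leq1$ and $(1+t)g\leq2$ for $t\geq1$. This proves (\ref{decay}).\qed

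\subsection{Proof of Theorem \ref{th:main}}

Here $\alpha=1/2$, and $\ep$ is so small that $[0,1]\subseteq I_\ep$. By (\ref{apriori}) we have $\aep\asymp1$ on $[0,1]$. We omit the argument $\ep$ in $\omega_0$ and $\omega_\infty$.

\subsubsection{The upper bound}

We choose $\delta\leq\delta_0$ near the end of the argument. Until then the constants do not depend on it. Set
$$d:=\uep-U(\tep),\qquad E:=\sup_{I_\ep}\au{d}.$$
Proposition~\ref{prop:clock} gives
\begin{equation}\label{reduce}
\au{(U(\tep)-u)}\leq CE\quad\mbox{and}\quad\au{\roep}\leq CE\qquad\mbox{on }I_\ep .
\end{equation}
So we need to estimate $E$.

\step{High frequencies.} By (\ref{mode}), the components of $d$ satisfy
$$\sqrt\lambda\,|d|\leq C\sqrt\lambda\,N(0)\leq C\left(\sqrt\lambda\,|u_0|+\sqrt\ep\,|u_1|\right).$$
Hence $\au{\Pi_{>1/\ep}d}\leq C\omega_0$.

\step{Low frequencies.} The components of $d$ solve
$$\ell d''+d'+\lambda\aep d=-\ell\left(\lambda^2\aep^2-\lambda\aep'\right)e^{-\lambda\tep}u_0,\qquad d(0)=0,\quad d'(0)=w_0 .$$
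We apply Lemma~\ref{lem:mode}, and use (\ref{apriori}) and $\Gamma\leq\lambda\tep$. We get
$$|d(t)|\leq C\ep|w_0|+C|u_0|\int_0^tk(t,s)\,ds,$$
where
$$k(t,s):=e^{-\kappa\Gamma(t)}\left[\ell\lambda\aep(\lambda\aep+g)e^{-(1-\kappa)\lambda\tep}\right](s).$$
For a function $h$ of $\lambda$, let us write $\|h\|:=|h(A)A^{1/2}\Pi_{\leq1/\ep}u_0|$. This is a weighted $L^2$ norm, and
\begin{equation}\label{Ek}
E\leq C\omega_0+C\sup_{t\in I_\ep}\left\|\int_0^tk(t,s)\,ds\right\| .
\end{equation}

Let $t_1:=\min\{t,1\}$. For $\lambda\leq1/\ep$ we have $\Gamma(t)\geq c\lambda t_1$, and so
$$\int_0^{t_1}k(t,s)\,ds\leq C\ep\left(t_1\lambda^2+\sqrt{t_1}\,\lambda\right)e^{-c\lambda t_1}.$$
We use Lemma~\ref{lem:dyadic} with $R=1/\ep$ and $B=C\omega_0/\ep$, first for $s=t_1$ and then for $s=\ep$. It gives
\begin{equation}\label{early}
\left\|\int_0^{t_1}k(t,s)\,ds\right\|\leq C\omega_0,\qquad\|(\ep\lambda)^2\|\leq C\omega_0 .
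\end{equation}

It remains to consider $1\leq s\leq t$. Set $\Delta(s):=(1+s)\aep(s)$. By (\ref{mono}) and the definition of $g$,
\begin{equation}\label{Delta}
\Delta(s)\leq C\left(\tep(s)-\tep(s/2)\right),\qquad\ell\lambda\aep(\lambda\aep+g)\leq2\eta\lambda\aep(1+\lambda\Delta).
\end{equation}

\step{The case $p\leq1$.} Here $\eta\leq\ep$, so (\ref{Delta}) gives
$$\int_1^tk(t,s)\,ds\leq C\ep\int_1^t\lambda\tep'(1+\lambda\tep)e^{-(1-\kappa)\lambda\tep}\,ds\leq C\ep .$$
Thus $E\leq C\omega_0$, and the upper bound follows from (\ref{reduce}).

\step{The case $p>1$.} Now $I_\ep=[0,T_\ep]$, with $\eta(T_\ep)=\delta$. We use that $\eta(s)\leq C\eta(s/2)$, and that
\begin{equation}\label{geom}
\int_1^t\frac{\eta(s)^m}{1+s}\,ds\leq\frac{\eta(t)^m}{m(p-1)}\qquad\forall m>0 .
\end{equation}
Let $W:=\omega_0+\max_{I_\ep}\eta\,\Phi(\tep)$. Then
\begin{equation}\label{Wbound}
\|e^{-\lambda\tep(s)}\|\leq\|e^{-\lambda\tep(s/2)}\|\leq CW/\eta(s)\qquad\forall s\in I_\ep .
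\end{equation}

We claim that $e^{-\Gamma}$ satisfies the same bound. Since $\Gamma\leq\lambda\tep$, and $\Gamma'=\lambda\aep$ when $x\leq1$, we have
$$\left(e^{-\Gamma}-e^{-\lambda\tep}\right)'\leq(\lambda\aep-\Gamma')e^{-\lambda\tep}\leq x^2\lambda\aep e^{-\lambda\tep}.$$
On $[0,1]$ we use $x\leq C\ep\lambda$. On $[1,t]$ we use $x=\eta\lambda\Delta$, and we absorb the powers of $\lambda\Delta$ in the exponential by (\ref{Delta}). The result is
$$e^{-\Gamma(t)}\leq e^{-\lambda\tep(t)}+C(\ep\lambda)^2+C\int_1^t\frac{\eta(s)^2}{1+s}e^{-\lambda\tep(s/2)}\,ds .$$
By (\ref{early}), (\ref{geom}), (\ref{Wbound}) and $\eta\leq1$, we get $\|e^{-\Gamma(t)}\|\leq CW/\eta(t)$, as claimed.

In the same way (\ref{Delta}) gives
$$k(t,s)\leq C\frac{\eta(s)}{1+s}\,e^{-(1-\kappa)\lambda\tep(s/2)}e^{-\kappa\Gamma(t)}.$$
By the inequalities of Minkowski and H\"older, and by (\ref{geom}),
$$\left\|\int_1^tk(t,s)\,ds\right\|\leq C\int_1^t\frac{\eta(s)}{1+s}\left(\frac W{\eta(s)}\right)^{1-\kappa}\left(\frac W{\eta(t)}\right)^{\kappa}ds\leq CW .$$
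So $E\leq CW$ by (\ref{Ek}). On the other hand (\ref{reduce}) implies $W\leq\omega_0+\omega_\infty+C\delta E$. We now fix $\delta$ so small that the last term can be absorbed. Then $E\leq C(\omega_0+\omega_\infty)$, which proves the upper bound on $I_\ep$.

For $t\in J_\ep$ with $t\geq T_\ep$, estimates (\ref{energy}) and (\ref{apriori}) give $\sigma(t)\leq C\sigma(T_\ep)$. Since $\varphi(T_\ep)\leq\omega_\infty/\delta$, we conclude that
$$\au{\roep(t)}\leq\sqrt{\sigma(t)}+\varphi(t)\leq C\varphi(T_\ep)+C\au{\roep(T_\ep)}\leq C(\omega_0+\omega_\infty).$$

\subsubsection{The lower bound at small times}

Subtracting the two equations we find
$$u''+\roep''=-\roep'/\ell-\ep^{-1}\left(\sigma^\gamma A\uep-\varphi^{2\gamma}Au\right).$$
Let $v$ be a unit vector in the domain of all powers of $A$, and let $\chi$ be a smooth function on $[0,+\infty)$ with compact support contained in $J_\ep$. We test the equation with $\chi(t)A^{1/2}v$ and integrate by parts. The map $X\mapsto|X|^{2\gamma}X$ has Lipschitz constant $(2\gamma+1)R^{2\gamma}$ on the ball of radius $R$. We therefore obtain
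\begin{multline}\label{test}
\left|\int_0^\infty\chi\langle A^{1/2}u,v\rangle''\,dt-\chi(0)\langle w_0,A^{1/2}v\rangle\right|\\
\leq C\Eep\int_0^\infty\left(|\chi''|+|(\chi/\ell)'|+\frac{(\varphi+\Eep)^{2\gamma}}\ep|Av|\,|\chi|\right)dt .
\end{multline}
The integral on the left converges at $0$ by Proposition~\ref{prop:par}. Note also that $\varphi+\Eep\leq C$.

\step{Bounded frequencies.} Take $v=A^{1/2}u(1)/\varphi(1)$. The function $\langle A^{1/2}u,v\rangle$ is positive at $t=1$ and tends to $0$, so it is not affine. Hence the left-hand side of (\ref{test}) is a positive constant for some fixed $\chi\in C^\infty_c((0,+\infty))$. For small $\ep$ the support of $\chi$ lies in $I_\ep$, and we get
\begin{equation}\label{low1}
\ep\leq C\Eep .
\end{equation}

\step{Very high frequencies.} For a component $y$ of $\uep$, set $m:=\lambda y^2+\ep\sigma^{-\gamma}(y')^2$. Then
$$m'=-\left(2/\ell+\gamma\sigma'/\sigma\right)\ep\sigma^{-\gamma}(y')^2,$$
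so that $m\asymp m(0)$ on $[0,2\ep]$. Moreover
$$\sigma^\gamma(m-2\lambda y^2)=(\ep yy')'+(1+t)^{-p}yy',\qquad|yy'|\leq Cm/\sqrt{\ep\lambda}.$$
It follows that the mean of $\lambda y^2$ over $[\ep,2\ep]$ is at least $(c-C/\sqrt{\ep\lambda})\,m(0)$. On the same interval, the corresponding component of $u$ satisfies $\lambda u^2\leq e^{-c\ep\lambda}m(0)$. So there is a constant $M\geq2$ such that the mean of $\lambda\roep^2$ is at least $c\,m(0)$ whenever $\lambda>M/\ep$. Integrating over these frequencies, we get
\begin{equation}\label{low2}
\au{\Pi_{>M/\ep}u_0}+\sqrt\ep\,|\Pi_{>M/\ep}u_1|\leq C\Eep .
\end{equation}

\step{Intermediate frequencies.} Fix a nonnegative, nonzero $\chi_0\in C_c^\infty((0,1))$. For $1\leq\Lambda\leq M/\ep$ we use (\ref{test}) with $\chi(t)=\chi_0(\Lambda t)$ and $v$ in the range of $\Pi_{(\Lambda,2\Lambda]}$. The right-hand side is at most $C\Eep/\ep$. The left-hand side equals $\Lambda|\langle h_\Lambda(A/\Lambda)A^{1/2}u_0,v\rangle|$, where
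$$h_\Lambda(\xi):=\int_0^1\chi_0''(s)e^{-\xi\Lambda\tau(s/\Lambda)}\,ds .$$
As $\Lambda\to+\infty$, the function $h_\Lambda$ converges uniformly on $[1,2]$ to
$$(a(0)\xi)^2\int_0^1\chi_0(s)e^{-a(0)\xi s}\,ds>0 .$$
Hence $\ep\Lambda\au{\Pi_{(\Lambda,2\Lambda]}u_0}\leq C\Eep$ for $\Lambda_*\leq\Lambda\leq M/\ep$, with $\Lambda_*$ independent of $\ep$. We sum over dyadic intervals, using (\ref{low2}) for the tail. When $\Lambda<\Lambda_*$ we use (\ref{low1}) instead. This gives
\begin{equation}\label{low3}
\ep\Lambda\au{\Pi_{>\Lambda}u_0}\leq C\Eep\qquad\mbox{for }0<\Lambda\leq M/\ep .
\end{equation}

\step{The initial layer.} Take $v$ in the range of $\Pi_{\leq M/\ep}$ and $\chi(t)=\chi_1(t/\ep)$, where $\chi_1(0)=1$ and $\chi_1$ is supported in $[0,1]$. The right-hand side of (\ref{test}) is again at most $C\Eep/\ep$. Since $|a'|\leq Ct^{-1/2}$, we have
$$\int_0^\ep|(e^{-\lambda\tau})''|\,dt\leq C\left(\ep\lambda^2+\sqrt\ep\,\lambda\right).$$
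By (\ref{low1}) and (\ref{low3}), Lemma~\ref{lem:dyadic} applies with $s=\ep$, $R=M/\ep$ and $B=C\Eep/\ep$. It shows that the integral on the left of (\ref{test}) has modulus at most $C\Eep/\ep$. Therefore
\begin{equation}\label{low4}
\ep\au{\Pi_{\leq M/\ep}w_0}\leq C\Eep .
\end{equation}
Finally, $u_1=w_0-a(0)Au_0$ gives
$$\sqrt\ep\,|\Pi_{(1/\ep,M/\ep]}u_1|\leq\ep\au{\Pi_{\leq M/\ep}w_0}+C\au{\Pi_{>1/\ep}u_0}\leq C\Eep .$$
Together with (\ref{low2}), (\ref{low3}) and (\ref{low4}), this proves that $\omega_0\leq C\Eep$. Statement (1) is proved, and so is statement (2) for $p\leq1$.

\subsubsection{The lower bound at large times}

Let $p>1$. We first show that an error is produced whenever $\varphi$ drops by a fixed factor between two comparable times. Precisely, let $L\geq2$ and $t_0\geq1$ satisfy $[0,2Lt_0]\subseteq J_\ep$ and $\varphi(Lt_0)\leq\varphi(t_0)/8$. We claim that
\begin{equation}\label{drop}
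\min\{1,\eta(t_0)\}\,\varphi(t_0)\leq C_L\Eep,
\end{equation}
with $C_L$ independent of $t_0$ and $\ep$.

We may assume that $\Eep\leq\varphi(t_0)$. Set
$$v:=A^{1/2}u(t_0)/\varphi(t_0),\qquad f(s):=\langle A^{1/2}u(st_0),v\rangle/\varphi(t_0).$$
Then $f\geq0$, $f(1)=1$, and $f\leq1/8$ on $[L,+\infty)$. By (\ref{P2}) we have $|f'|\leq C$ for $s\geq1$. So $f\geq3/4$ on $[1,1+h]$ for some constant $h\in(0,1)$.

Fix a nonnegative $\psi\in C_c^\infty((0,h))$ with integral $1$. The function
$$\psi(s-1)-2\psi(s-L)+\psi(s-2L+1)$$
has vanishing moments of order $0$ and $1$. Thus it equals $\chi_2''(s)$ for some $\chi_2\in C_c^\infty((1,2L))$, and $\int\chi_2''f\,ds\geq1/2$.

We use (\ref{test}) with $\chi(t)=\chi_2(t/t_0)$. By (\ref{P2}) we have $t_0\varphi(t_0)^{2\gamma}|Av|/\ep\leq C/\ell(t_0)$. Hence
$$\frac{\varphi(t_0)}{2t_0}\leq C_L\Eep\left(\frac1{t_0}+\frac1{\ell(t_0)}\right),$$
which implies (\ref{drop}).

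\step{Power decay.} If $\varphi\asymp(1+t)^{-\beta}$, then
\begin{equation}\label{power}
\omega_\infty\asymp\ep+\ep^{\beta/(p-1)}.
\end{equation}
Fix $L\geq2$ such that $\varphi(Lt)\leq\varphi(t)/8$ for all $t\geq1$. Estimate (\ref{drop}) with $t_0=T_\ep/(2L)$ gives $\ep^{\beta/(p-1)}\leq C\Eep$. With (\ref{low1}), this proves (\ref{exact}).

\step{Global solutions.} Since $\varphi\to0$, the supremum which defines $\omega_\infty$ is attained at some $t_0$. If $t_0\leq1$, then $\omega_\infty\leq C\ep$ and (\ref{low1}) suffices. So let $t_0>1$, and fix $L\geq2$, depending only on $p$, such that $\eta(Lt)\geq8\eta(t)$ for $t\geq1$.

If $\eta(Lt_0)\leq1$, the maximality of $t_0$ forces $\varphi(Lt_0)\leq\varphi(t_0)/8$. Then (\ref{drop}) gives $\omega_\infty\leq C\Eep$.

If $\eta(Lt_0)>1$, then $\eta(t_0)\geq c$, and hence
$$\int_{t_0}^\infty\frac{dt}{\ell}=\frac1{(p-1)\eta(t_0)}\leq C .$$
The projection of $\uep$ on $(\ker A)^\perp$ is a solution with the same $\sigma$. By (\ref{energy}), its energy satisfies $\mathcal H'\geq-2\mathcal H/\ell$. Since $\varphi\to0$, Lemma~\ref{lem:equi} gives
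$$\sigma(t_0)^{\gamma+1}\leq C\lim_{t\to+\infty}\mathcal H(t)\leq C\limsup_{t\to+\infty}\sigma(t)^{\gamma+1}\leq C\Eep^{2\gamma+2}.$$
Thus $\omega_\infty\leq\varphi(t_0)\leq\sqrt{\sigma(t_0)}+\Eep\leq C\Eep$. This completes the proof.\qed

\subsection{Proof of Corollary \ref{cor}}

By monotone convergence, $\omega_0+\omega_\infty=O(\ep)$ implies the three conditions (\ref{crit}). Conversely, these conditions bound all the terms of $\omega_0+\omega_\infty$ by $C\ep$, except possibly the one with $u_1$. By a dyadic sum, the first condition gives $|A\Pi_{>\Lambda}u_0|\leq C\Lambda^{-1/2}$. The second one gives $|\Pi_{>\Lambda}w_0|\leq C\Lambda^{-1/2}$. So $\sqrt\ep\,|\Pi_{>1/\ep}u_1|\leq C\ep$ as well, and (1) follows.

For data in $D(A^{3/2})\times D(A^{1/2})$ we have $\omega_0\asymp\ep$. Statement (3) and the upper bound in (2) then follow from Theorem~\ref{th:main}, Proposition~\ref{prop:par} and the computation (\ref{power}).

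Let $0$ be an accumulation point of the spectrum. We can choose $\lambda_k\in(0,1]$ with $\lambda_{k+1}\leq\lambda_k/4$, and unit vectors $e_k$ in the range of $\Pi_{(\lambda_k,2\lambda_k]}$. Set
\begin{equation}\label{lacunary}
e_*:=\sum_{k\geq1}\frac{e_k}k,
\end{equation}
and take $u_0=e_*$, $u_1=0$. Then $\Phi(1/\lambda_k)\geq c\sqrt{\lambda_k}/k$.

If $\vartheta=1$, sharpness follows from (\ref{low1}). Let $\vartheta<1$, and suppose that $\Eep=O(\ep^{\vartheta'})$ for some $\vartheta'>\vartheta$. By (\ref{exact}), for large $t$ we have
$$\varphi(t)\leq\omega_\infty\left((1+t)^{1-p}\right)\leq C(1+t)^{-\beta}\qquad\mbox{for some }\beta\in\left(\frac{p+1}{2\gamma+2},\frac{p+1}{2\gamma}\right).$$
Then $\tau(t)\leq C(1+t)^{p+1-2\gamma\beta}$. It follows that $\Phi(s)\leq Cs^{-\zeta}$ for large $s$, with $\zeta=\beta/(p+1-2\gamma\beta)>1/2$. This contradicts the lower bound on $\Phi(1/\lambda_k)$.\qed

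\subsection{Proof of Theorem \ref{th:H}}\label{sec:H}

\subsubsection{The case $p\leq1$}

We already know from Theorem~\ref{th:main} that $\au{\roep}\leq C\ep$. For the other terms we follow the energy method of \cite{ghisi}, with one change: the coefficient in the second energy is $\underline a:=\min\{a,\aep\}$. This is what removes the restriction on $p$. Set
$$F:=\aep A\uep-aAu,\qquad\phi:=(a+\aep)\au{\roep}^2,$$
so that
$$\ell\roep''+\roep'=\ell\rep''+\rep'=-F-\ell u'' .$$

\step{Preliminary estimates.} Proposition~\ref{prop:apriori} with $\alpha=1$ gives, for small $\ep$,
\begin{equation}\label{H4}
(1+t)\aep|A\uep|^2\leq C\sigma,\qquad(1+t)|\aep'|\leq C\aep .
\end{equation}
With (\ref{P4}), this shows that $\underline a$ is locally Lipschitz and $(1+t)|\underline a'|\leq C\underline a$ almost everywhere.

At each time let $(\bar a,\bar u)$ be $(\aep,\uep)$ if $\aep\geq a$, and $(a,u)$ otherwise. Then
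$$F=\underline aA\roep+F_1,\qquad F_1:=(\aep-a)A\bar u .$$
Since $1-\xi^{2\gamma}\leq C(1-\xi)$ on $[0,1]$, we have $|\aep-a|\leq C\bar a\au{\roep}/\au{\bar u}$. So (\ref{P4}) and (\ref{H4}) give
\begin{equation}\label{F1}
(1+t)|F_1|^2\leq C\phi .
\end{equation}
As in \cite[Lemma~3.4]{ghisi}, we also have
\begin{equation}\label{Fmono}
2\langle F,\roep\rangle=\phi+(\aep-a)(\sigma-\varphi^2)\geq\phi .
\end{equation}

Next, $u''=A^{1/2}z$ with $z:=a^2A^{3/2}u-a'A^{1/2}u$. We use (\ref{P4}), the bound $(1+t)a\leq C(1+\tau)$, and the change of variable $s=\tau(t)$. We obtain
\begin{align}
\int_0^\infty(1+t)^2\frac{|z|^2}a\,dt&\leq C\int_0^\infty\left((1+s)^2|A^{3/2}U|^2+\au{U}^2\right)ds\leq C,\label{z1}\\
\int_0^\infty(1+t)^3|u''|^2\,dt&\leq C\int_0^\infty\left((1+s)^3|A^2U|^2+(1+s)|AU|^2\right)ds\leq C .\label{z2}
\end{align}
The integrals in $s$ are finite because $u_0\in D(A^{3/2})$, as one checks on components. Finally, $\ell\leq\ep(1+t)$, and so $\tetep'(t)$ is $w_0$ times a factor between $0$ and $(1+t)^{-1/\ep}$.

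\step{The two energies.} Let
$$D_\rho:=\tfrac12(1-\ell')|\roep|^2+\ell\langle\roep',\roep\rangle,\qquad E_\rho:=(1+t)\left(\ell|\rep'|^2+\underline a\au{\roep}^2\right).$$
Both vanish at $t=0$. For small $\ep$, by (\ref{F1}),
\begin{align*}
E_\rho'&\leq-(2-2\ep)(1+t)|\rep'|^2+C\phi+2(1+t)\left(\underline a\langle A\roep,\tetep'\rangle-\langle F_1+\ell u'',\rep'\rangle\right)\\
&\leq-(1+t)|\rep'|^2+C\phi+C\ep(1+t)^{2-1/\ep}+C\ep^2(1+t)^3|u''|^2 .
\end{align*}
By (\ref{z2}), it follows that
\begin{equation}\label{Erho}
E_\rho(t)+\int_0^t(1+s)|\rep'|^2\,ds\leq C\ep^2+C\int_0^t\phi\,ds .
\end{equation}

For the other energy, (\ref{Fmono}) gives
\begin{align*}
D_\rho'&=-\tfrac12\ell''|\roep|^2+\ell|\roep'|^2-\langle F,\roep\rangle-\ell\langle z,A^{1/2}\roep\rangle\\
&\leq\tfrac12|\ell''|\,|\roep|^2+\ell|\roep'|^2-\tfrac14\phi+\ell^2|z|^2/a .
\end{align*}
We have $\int_0^\infty|\ell''|\,dt\leq\ep$ and $\int_0^\infty\ell|\tetep'|^2\,dt\leq C\ep^2$. Moreover
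$$D_\rho\geq\tfrac14|\roep|^2-2\ell^2|\roep'|^2\geq\tfrac14|\roep|^2-4\ep E_\rho-C\ep^2 .$$
Let $X(T):=\max_{[0,T]}|\roep|^2+\int_0^T\phi\,dt$. Integrating, and using (\ref{z1}) and (\ref{Erho}), we find $X(T)\leq C\ep^2+C\ep X(T)$. So $X(T)\leq C\ep^2$ for small $\ep$, uniformly in $T$. Then (\ref{Erho}) completes the required estimate. It implies the claim about (\ref{old}), because $1/a\leq C(1+t)$ by (\ref{P3}).

\subsubsection{The case $p>1$}

Fix $\ep>0$ and band-limited data, and suppose that $\roep$, and hence $\uep$, is bounded in $H$. In this paragraph the constants may depend on $\ep$. The function $\Theta(t):=\int_0^t\ell^{-1}ds$ is bounded, and $v:=\Pi_{\leq\Lambda}\uep$ satisfies
$$v'(t)=e^{-\Theta(t)}\Pi_{\leq\Lambda}u_1-\frac1\ep\int_0^te^{\Theta(s)-\Theta(t)}\sigma(s)^\gamma Av(s)\,ds .$$
Since $|v|\leq C$ and $|Av|\leq C\Lambda$, one more integration gives
$$t\,|\Pi_{\leq\Lambda}u_1|\leq C(1+\Lambda t^2).$$
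With $t=\Lambda^{-1/2}$ we get $|\Pi_{\leq\Lambda}u_1|\leq C\sqrt\Lambda$ for all $\Lambda>0$.

If $A$ is not coercive, then $0$ is an eigenvalue or an accumulation point of the spectrum. In the first case the last bound fails for every nonzero $u_1\in\ker A$. In the second case it fails for the vector $u_1=e_*$ of (\ref{lacunary}). Any band-limited $u_0$ satisfying (\ref{mdg}) completes the example.\qed

\begin{thebibliography}{99}
\bibitem{ag} A.~Arosio, S.~Garavaldi, On the mildly degenerate Kirchhoff string, \emph{Math.\ Methods Appl.\ Sci.} \textbf{14} (1991), 177--195.

\bibitem{ap} A.~Arosio, S.~Panizzi, On the well-posedness of the Kirchhoff string, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{348} (1996), 305--330.

\bibitem{ch} R.~Chill, A.~Haraux, An optimal estimate for the time singular limit of an abstract wave equation, \emph{Funkcial.\ Ekvac.} \textbf{47} (2004), 277--290.

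\bibitem{ghisi} M.~Ghisi, Hyperbolic-parabolic singular perturbation for mildly degenerate Kirchhoff equations with weak dissipation, \emph{Adv.\ Differential Equations} \textbf{17} (2012), 1--36; arXiv:1011.5967.

\bibitem{gg-lin} M.~Ghisi, M.~Gobbino, Global-in-time uniform convergence for linear hyperbolic-parabolic singular perturbations, \emph{Acta Math.\ Sin.\ (Engl.\ Ser.)} \textbf{22} (2006), 1161--1170.

\bibitem{gg-err} M.~Ghisi, M.~Gobbino, Hyperbolic-parabolic singular perturbation for mildly degenerate Kirchhoff equations: global-in-time error estimates, \emph{Commun.\ Pure Appl.\ Anal.} \textbf{8} (2009), 1313--1332.

\bibitem{gg-wd} M.~Ghisi, M.~Gobbino, Mildly degenerate Kirchhoff equations with weak dissipation: global existence and time decay, \emph{J.\ Differential Equations} \textbf{248} (2010), 381--402; arXiv:0903.2713.

\bibitem{survey} M.~Ghisi, M.~Gobbino, Hyperbolic-parabolic singular perturbation for Kirchhoff equations with weak dissipation, arXiv:0912.3694.

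\bibitem{gg-de1} M.~Ghisi, M.~Gobbino, Hyperbolic-parabolic singular perturbation for mildly degenerate Kirchhoff equations: decay-error estimates, arXiv:1108.3758.

\bibitem{gg-de2} M.~Ghisi, M.~Gobbino, Optimal decay-error estimates for the hyperbolic-parabolic singular perturbation of a degenerate nonlinear equation, arXiv:1203.0865.

\bibitem{gobbino} M.~Gobbino, Quasilinear degenerate parabolic equations of Kirchhoff type, \emph{Math.\ Methods Appl.\ Sci.} \textbf{22} (1999), 375--388.

\bibitem{lions} J.~L.~Lions, \emph{Perturbations singuli\`eres dans les probl\`emes aux limites et en contr\^ole optimal}, Lecture Notes in Mathematics 323, Springer, 1973.

\bibitem{ny} K.~Nishihara, Y.~Yamada, On global solutions of some degenerate quasilinear hyperbolic equations with dissipative terms, \emph{Funkcial.\ Ekvac.} \textbf{33} (1990), 151--159.

\bibitem{wirth} J.~Wirth, Wave equations with time-dependent dissipation II. Effective dissipation, \emph{J.\ Differential Equations} \textbf{232} (2007), 74--103.
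\end{thebibliography}

\end{document}
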